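\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\baselineskip=17pt
\title[Cantor series with multiplicative numerators]{The irrationality of some Cantor series with multiplicative numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC-Index: 11J72, 11N37\\[3mm]

We show that Cantor series formed with Euler's function and with the divisor sums are irrational even when the denominators grow only like a power of the logarithm. The tools are Dirichlet's box principle, a counting argument for smooth numbers, and mean values of multiplicative functions.

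Throughout, $(a_n)$ is a non-decreasing sequence of integers $\geq 2$, and for a function $f:\N\to\Z$ of polynomial growth we put
\[
S(f)=\sum_{n\geq1}\frac{f(n)}{a_1a_2\cdots a_n}.
\]
Erd\H os and Straus \cite{ES1} conjectured that $S(\varphi)$ and $S(\sigma)$ are irrational for every such sequence. They proved this if $a_n\geq n^{11/12}$ for all large $n$. In \cite{ES2} they weakened the condition to $a_n>n^{1/2+\delta}$, and showed that $1$, $S(\varphi)$, $S(\sigma)$ are then linearly independent. We know of no later improvement. Our first theorem replaces the power of $n$ by a power of $\log n$, and needs the lower bound only infinitely often.

\begin{Theo}
\label{thm:ES}
If $a_n\geq(\log n)^4$ for infinitely many $n$, then $S(\varphi)$ and $S(\sigma)$ are irrational. If $a_n\geq(\log n)^8$ for infinitely many $n$, then $1$, $S(\varphi)$, $S(\sigma)$ are $\Q$-linearly independent.
\end{Theo}

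Monotonicity cannot be dropped, since $a_n=\varphi(n)+1$ would give $S(\varphi)=1$. Theorem~\ref{thm:ES} does not settle the whole conjecture, and in particular it says nothing about constant sequences. For these $S(\sigma)$ is transcendental by the work of Nesterenko \cite{Nes}, while the irrationality of $\sum\varphi(n)2^{-n}$, asked for by Erd\H os \cite{Erd}, remains open.

Next let $\sigma_k(n)=\sum_{d\mid n}d^k$. For the factorial series $\sum\sigma_k(n)/n!$, irrationality was shown for $k=2$ by Erd\H os and Kac \cite{EK}, for $k=3$ by Schlage-Puchta \cite{SP1} and by Friedlander, Luca and Stoiciu \cite{FLS}, and for $k=4$ by Pratt \cite{Pratt}. Schlage-Puchta \cite{SP2} also proved that $\sum P(p_n)/n!$ is irrational for every non-zero $P\in\Z[x]$, where $p_n$ is the $n$-th prime. The second theorem is a statement of the latter kind for $\varphi$ and all the $\sigma_k$ together, with denominators that grow more slowly than those of the factorial series.

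\begin{Theo}
\label{thm:poly}
Suppose that
\[
\liminf_{n\to\infty}\frac{a_n}{n}=0\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log a_n}{\log\log n}=\infty .
\]
Then, for every $k\geq1$ and every non-zero polynomial $P$ in $k+2$ variables with integral coefficients, the number
\[
\sum_{n\geq1}\frac{P\big(n,\varphi(n),\sigma_1(n),\ldots,\sigma_k(n)\big)}{a_1a_2\cdots a_n}
\]
is irrational. In particular, $1, S(\varphi), S(\sigma_1), S(\sigma_2),\ldots$ are $\Q$-linearly independent.
\end{Theo}

This applies, for instance, to $a_n=[\sqrt n]+1$ and to $a_n=\pi(n)+2$. The first condition cannot be relaxed to $a_n\ll n$, because $\sum_{n\geq1}n/(n+1)!=1$.

Both theorems come from a general one. Let $f_1,\ldots,f_r:\N\to\Z$ be distinct multiplicative functions, written as $f_i(n)=n^{k_i}\rho_i(n)$ with integers $k_i\geq0$. We call this system \emph{admissible} if the following two conditions hold.
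\begin{enumerate}
\item[(i)] We have $\rho_i(p^\nu)-\rho_i(p^{\nu-1})\ll p^{-\nu}$ for all primes $p$ and all $\nu\geq1$.
\item[(ii)] There are $R_i\in\Q[y]$ with $\rho_i(p)=R_i(1/p)$ for all large primes $p$. Moreover, $R_i=R_j$ only if $\rho_i=\rho_j$, and $R_i=1$ only if $\rho_i=1$.
\end{enumerate}

\begin{Theo}
\label{thm:main}
Let $f_1,\ldots,f_r$ be admissible, and let $\kappa\geq\max(1,k_1+\dots+k_r)$. Suppose that $\liminf a_n/n=0$, and that $a_n\geq(\log n)^{4\kappa}$ for infinitely many $n$. Then $1,S(f_1),\ldots,S(f_r)$ are $\Q$-linearly independent.
\end{Theo}

As usual, we start from the remark that if $S(f)$ is an integer, then so is every tail
\begin{equation}
\label{eq:tail}
U(m)=\sum_{h\geq1}\frac{f(m+h)}{a_{m+1}\cdots a_{m+h}}.
\end{equation}
About $\log m/\log a_m$ terms of this sum matter modulo $1$. This number is bounded in the work on $\varphi$ and $\sigma_k$ quoted above for growing denominators. In our range it can have the order $\log m/\log\log m$, and we cannot control that many consecutive values of $f$. We therefore make them cancel against values in other tails.

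The idea of combining dilated tails is due to Tao and Ter\"av\"ainen \cite{TT}, who used it for $\sum\omega(n)2^{-n}$. They cancel $H$ terms exactly by an alternating sum of $2^H$ tails, each dilated by its own prime, and this restricts $H$ to $O(\log\log m)$. We ask only for approximate cancellation modulo $1$, which the box principle provides. The dilations are taken from a set that grows by a bounded factor when multiplied by $\{1,\ldots,H\}$. This is a quantitative form of the familiar multiplicative F\o lner sets, see e.g.\ \cite{FH}. Lemma~\ref{lem:set} constructs such a set with least common multiple $\exp(O(H\log H))$. The factor $\log H$ in this bound is the reason why we do not reach constant sequences. Lemma~\ref{lem:indep} shows that the resulting combination of tails is not zero.

We first derive Theorems~\ref{thm:ES} and~\ref{thm:poly} from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:ES}.]
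The system $\varphi,\sigma$ is admissible, with $k_1=k_2=1$, $R_1=1-y$ and $R_2=1+y$. So Theorem~\ref{thm:main} gives the result if $\liminf a_n/n=0$. The remaining case $a_n\gg n$ is covered by \cite{ES2}, but we include the short argument.

Suppose that $S(f)\in\Z$, where $f=\beta_1\varphi+\beta_2\sigma$ with integers $\beta_1,\beta_2$ not both $0$. Put $\gamma(d)=f(d)/d$. We have $|U(n)|\leq n^{o(1)}$ and $U(n-1)=(f(n)+U(n))/a_n$. Hence, if $d$ is fixed and $n=dp$ with a prime $p\to\infty$,
\begin{equation}
\label{eq:large}
U(n-1)=\frac{n}{a_n}\big(\gamma(d)+o(1)\big).
\end{equation}
For primes $\ell$ we have $\gamma(\ell)-\gamma(1)=(\beta_2-\beta_1)/\ell$ and $\gamma(\ell^2)-\gamma(\ell)=\beta_2/\ell^2$. Thus $\gamma$ takes distinct values that are arbitrarily close together. If $\gamma(d)\neq0$, then \eqref{eq:large} is a non-zero integer, and so $a_{dp}\ll p$. By monotonicity there is a constant $A$ with $A^{-1}\leq n/a_n\leq A$ for all $n$.

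Choose $d,d'$ with $0<|\gamma(d)-\gamma(d')|<1/(2A)$, and let $\epsilon>0$ be small. Since $a_n\ll n$, there are arbitrarily large integers $x$ with $a_{[(1+\epsilon)x]}\leq(1+2\epsilon)a_x$. The interval $[x,(1+\epsilon)x]$ contains integers $n=dp$ and $n'=d'p'$ with $p,p'$ prime, and
\[
U(n-1)-U(n'-1)=\frac{x}{a_x}\big(\gamma(d)-\gamma(d')+O(\epsilon)\big).
\]
This integer is non-zero and has absolute value less than $1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}.]
It is enough to see that any finite set of monomials
$n^{e}\varphi(n)^{e_0}\prod_{j=1}^k\sigma_j(n)^{e_j}$ is admissible. Such a monomial equals $n^{e+e_0+\sum je_j}\rho(n)$, where
\[
\rho(n)=\Big(\frac{\varphi(n)}{n}\Big)^{e_0}\prod_{j=1}^k\Big(\frac{\sigma_j(n)}{n^j}\Big)^{e_j},
\qquad R(y)=(1-y)^{e_0}\prod_{j=1}^k(1+y^j)^{e_j}.
\]
Each of the functions $\varphi(n)/n$ and $\sigma_j(n)/n^j$ is at most $2$ at prime powers, and changes by at most $p^{-\nu}$ from $p^{\nu-1}$ to $p^\nu$. This gives (i). The order of $R$ at $1$ is $e_0$, and its orders at $\exp(\pi i/j)$ for $j=k,k-1,\ldots,1$ determine $e_k,\ldots,e_1$ in turn. This gives (ii), and also shows that different monomials are different functions.
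\end{proof}

The proof of Theorem~\ref{thm:main} rests on three lemmas. The first one supplies the dilations.

\begin{lem}
\label{lem:set}
For every large prime $K$ there is a finite set $\cB\subset\N$, which contains $1$ and whose elements have only prime factors less than $K$, such that as $K\to\infty$
\[
\log\max\cB\ll K,\qquad \log\lcm(\cB)\leq(1+o(1))\frac{K\log K}{\log3},
\]
and
\[
\big|\{bh: b\in\cB,\ 1\leq h<K\}\big|\leq(3+o(1))|\cB|.
\]
\end{lem}

\begin{proof}
Every $h<K$ can be written as $h_1h_2$, where $h_1$ has no prime factor greater than $\sqrt K$, and $h_2$ is $1$ or a prime in $(\sqrt K,K)$. We treat the two factors separately.

Let $\cB_1$ be the set of integers $\prod_{p\leq\sqrt K}p^{e_p}$ with $0\leq e_p\leq\sqrt K$. Its least common multiple is $e^{O(K)}$. The exponent of $p$ in $h_1$ is at most $\log K/\log p$, and $\sum_{p\leq y}1/\log p\ll y/\log^2y$. So the number of products $b_1h_1$ with $b_1\in\cB_1$ is at most
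\[
|\cB_1|\prod_{p\leq\sqrt K}\Big(1+\frac{\log K}{\sqrt K\log p}\Big)=(1+o(1))|\cB_1|.
\]

Let $w\sim K/\log K$ be the number of primes in $(\sqrt K,K)$, and put $v=[w/2]$ and $J=\lceil\log K/\log3\rceil$. There are $\binom{v+w}{w}$ products of at most $v$ of these primes, repetitions being allowed. The number of those divisible by $p^J$, for a given $p$, is
\[
\binom{v-J+w}{w}\leq\Big(\frac{v}{v+w}\Big)^J\binom{v+w}{w}\leq\frac1K\binom{v+w}{w}.
\]
Let $\cB_2$ consist of the products that are divisible by no $p^J$. Then $|\cB_2|\geq(1-w/K)\binom{v+w}{w}$, and the number of products $b_2h_2$ with $b_2\in\cB_2$ is at most
\[
\binom{v+1+w}{w}=\frac{v+1+w}{v+1}\binom{v+w}{w}\leq(3+o(1))|\cB_2|.
\]
Further, $\max\cB_2\leq K^v=e^{O(K)}$ and $\log\lcm(\cB_2)\leq J\sum_{p<K}\log p=(1+o(1))JK$. The set $\cB=\{b_1b_2: b_1\in\cB_1,\ b_2\in\cB_2\}$ has $|\cB_1||\cB_2|$ elements and has the stated properties.
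\end{proof}

We attach some notation to each large prime $K$. With $\cB$ as in Lemma~\ref{lem:set}, put
\[
\cN=\{bh:b\in\cB,\ 1\leq h<K\},\qquad \cM=\{bh:b\in\cB,\ 1\leq h<2K\}.
\]
Fix an absolute constant $c\in\N$ such that $Z=2^{cK}$ is at least $2K\max\cB$. Then $\cM\subseteq[1,Z]$. Finally, put
\[
L=\lcm(\cB)\cdot\lcm(1,\ldots,2K)^2,\qquad u_n(t)=\frac{L}{n}\,t+1\quad(n\in\cM).
\]
We have $\log L\leq(1+o(1))K\log K/\log3$. For $n\in\cM$ the number $L/n$ is an integer, and its prime factors, like those of $L$, are exactly the primes up to $2K$. So for every multiplicative function $F$ and all $t\in\N$,
\begin{equation}
\label{eq:factor}
F\Big(\frac{Lt}{b}+h\Big)=F(h)\,F\big(u_{bh}(t)\big)\qquad(b\in\cB,\ 1\leq h<2K).
\end{equation}
The second factor on the right depends only on the product $bh$. This is the source of the cancellation.

Now fix an admissible system; implied constants may depend on it. Put $k=\max k_i$, and let $\psi_1,\ldots,\psi_s$ be the distinct functions other than $1$ among the $\rho_i$. By (ii) there are distinct non-zero $G_1,\ldots,G_s\in\Q[y]$ with $\psi_j(p)=1+G_j(1/p)$ for all large primes $p$. Write $\psi_j(n)=\sum_{d\mid n}g_j(d)$. By (i) we have $g_j(p^\nu)\ll p^{-\nu}$, whence
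\begin{equation}
\label{eq:g}
g_j(d)\ll d^{-1/2},\qquad |f_i(n)|\leq n^{k_i+o(1)}.
\end{equation}
For a parameter $D$ put
\[
\eta(t)=\sum_{j=1}^s\sum_{n\in\cM}\ \sum_{\substack{d\mid u_n(t)\\ d>D}}|g_j(d)|.
\]
The next lemma says that the functions $\psi_j(u_n(t))$ are linearly independent, in a quantitative sense, already on short intervals.

\begin{lem}
\label{lem:indep}
Let $s\geq1$. There is a constant $C\in\N$ such that the following holds for all large primes $K$, with $D=Z^C$. Let $I$ be a set of $D^2$ consecutive positive integers such that
\begin{equation}
\label{eq:eta}
\sum_{t\in I}\eta(t)\leq Z^2D^{3/2}.
\end{equation}
Let $W_0$ and $W_{j,n}$ be real polynomials of degree at most $k$, and put
\[
E(t)=W_0(t)+\sum_{j=1}^s\sum_{n\in\cM}W_{j,n}(t)\,\psi_j\big(u_n(t)\big).
\]
Then
\[
\max_{t\in I}|E(t)|\geq D^{-1}\max_{j,n}\max_{t\in I}|W_{j,n}(t)|.
\]
\end{lem}

\begin{proof}
We shall isolate one value of $n$ by prescribing $t$ modulo some auxiliary primes. To choose these, consider the polynomial
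\[
\Delta(y_1,\ldots,y_{k+s})=\det\Big(\prod_{\nu\leq z}G_j(y_\nu)\Big)_{k<z\leq k+s,\ 1\leq j\leq s}.
\]
When all variables equal $y$, it becomes $\prod_jG_j(y)^{k+1}\prod_{i<j}(G_j(y)-G_i(y))$, so $\Delta\neq0$. The number of primes in $(Z,2Z)$ tends to infinity with $K$. Hence this interval contains distinct primes $\ell_1,\ldots,\ell_{k+s}$ with $\Delta(1/\ell_1,\ldots,1/\ell_{k+s})\neq0$. This value is a rational number with denominator $Z^{O(1)}$, and the entries of the matrix are bounded. By Cramer's rule there is a constant $c_1$ such that for every $(v_1,\ldots,v_s)\in\R^s$ some $z\in\{k+1,\ldots,k+s\}$ satisfies
\begin{equation}
\label{eq:sep}
\Big|\sum_{j=1}^sv_j\prod_{\nu\leq z}G_j(1/\ell_\nu)\Big|\geq Z^{-c_1}\max_j|v_j|.
\end{equation}
Put $\Lambda=(\ell_1\cdots\ell_{k+s})^2$, so that $\Lambda\leq(2Z)^{2(k+s)}$. Choose $C$ so large that
\begin{equation}
\label{eq:C}
D^{1/4}\geq Z^{c_1+4}\Lambda.
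\end{equation}
By \eqref{eq:g}, for large $K$,
\[
M_j:=\sum_{(d,L\Lambda)=1}\frac{g_j(d)}{d}=1+O(K^{-1/2})\geq\frac12 .
\]

Let $\Omega$ be the maximum of $|W_{j,n}(t)|$ over all $j$, $n$ and all real $t$ in the convex hull of $I$. Suppose that it is attained for $n=n_0$ and $t=t^*$. Choose $z$ so that \eqref{eq:sep} holds with $v_j=M_jW_{j,n_0}(t^*)$, and note that $\max|v_j|\geq\Omega/2$.

No $\ell_\nu$ divides $L$. So for each $\nu\leq z$ there is an integer $t_\nu\in[0,\Lambda)$ with
\[
t_\nu\equiv0\pmod{\Lambda/\ell_\nu^2},\qquad u_{n_0}(t_\nu)\equiv\ell_\nu\pmod{\ell_\nu^2}.
\]
For $\cS\subseteq\{1,\ldots,z\}$ put $t_\cS=\sum_{\nu\in\cS}t_\nu$, and consider the integers $t=\Lambda y+t_\cS$. If $\nu\notin\cS$, then $u_n(t)\equiv1\pmod{\ell_\nu}$ for every $n\in\cM$. If $\nu\in\cS$, then $\ell_\nu$ divides $u_{n_0}(t)$ exactly once, and for $n\neq n_0$ we have
\[
n\,u_n(t)=Lt+n\equiv n-n_0\not\equiv0\pmod{\ell_\nu},
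\]
since $\ell_\nu>Z$. Thus the part of $u_n(t)$ that is composed of the primes $\ell_\nu$ equals
\[
\lambda(n,\cS)=\begin{cases}\prod_{\nu\in\cS}\ell_\nu&\text{if }n=n_0,\\ 1&\text{if }n\neq n_0.\end{cases}
\]

By \eqref{eq:C} we can choose a set $Y$ of $[D^{7/4}/(2\Lambda)]$ consecutive integers such that all the numbers $\Lambda y+t_\cS$ with $y\in Y$ lie in $I$ and within distance $D^{7/4}$ of $t^*$. For these numbers $t$, Markov's inequality for polynomials gives
\begin{equation}
\label{eq:markov}
W_{j,n}(t)=W_{j,n}(t^*)+O(\Omega D^{-1/4}).
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $y\in Y$. An integer $d$ can divide $u_n(\Lambda y+t_\cS)$ only if $d=d_1d_2$ with $d_1\mid\lambda(n,\cS)$ and $(d_2,L\Lambda)=1$. If $d$ has this form, then it divides $u_n(\Lambda y+t_\cS)$ for exactly one residue class of $y$ modulo $d_2$. We use this for $d\leq D$, and \eqref{eq:eta} for $d>D$. With \eqref{eq:g} we obtain
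\begin{align*}
\big\langle\psi_j(u_n(\Lambda y+t_\cS))\big\rangle
&=\psi_j\big(\lambda(n,\cS)\big)M_j+O\Big(D^{-1/2}+\frac{D^{1/2}}{|Y|}+\frac{Z^2D^{3/2}}{|Y|}\Big)\\
&=\psi_j\big(\lambda(n,\cS)\big)M_j+O\big(Z^2\Lambda D^{-1/4}\big).
\end{align*}
The same computation with $|g_j|$ in place of $g_j$ shows that $\langle|\psi_j(u_n(\Lambda y+t_\cS))|\rangle\ll1$.

Now form the alternating sum over $\cS$. This is a difference operator of order $z>k$, so it annihilates $W_0$. The main terms with $n\neq n_0$ do not depend on $\cS$, and they cancel too. Using \eqref{eq:markov} and $|\cM|\leq Z$ we find
\[
\sum_{\cS}(-1)^{z-|\cS|}\big\langle E(\Lambda y+t_\cS)\big\rangle
=\sum_{j=1}^sv_j\prod_{\nu\leq z}G_j(1/\ell_\nu)+O\big(\Omega Z^3\Lambda D^{-1/4}\big).
\]
By \eqref{eq:sep} and \eqref{eq:C}, the right hand side has absolute value at least $\Omega Z^{-c_1}/4$ for large $K$. Therefore $\max_{t\in I}|E(t)|\geq2^{-z-2}Z^{-c_1}\Omega\geq\Omega/D$.
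\end{proof}

From now on $D=Z^C$, where $C$ is the constant of Lemma~\ref{lem:indep} if $s\geq1$, and $C=1$ if $s=0$. The last lemma selects ranges in which $a_n$ is large enough but changes rarely.

\begin{lem}
\label{lem:scale}
Let $(a_n)$ satisfy the assumptions of Theorem~\ref{thm:main}, and let $K_0$ be given. Then there is an infinite sequence of pairs $(K,X)$, with $K\geq K_0$ prime and $X\in\N$, along which $N=LX$ and $q=a_{[N/Z]}$ satisfy
\begin{equation}
\label{eq:scale}
K=o(\log N),\qquad X\geq N^{1/100},\qquad q^K\geq N^{4.2\kappa},\qquad a_{2N}\leq\frac{X}{4ZD^2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $a_n=n^{o(1)}$. Let $m$ run through the large integers with $a_m\geq(\log m)^{4\kappa}$. By the prime number theorem we can choose a prime $K$ with
\[
K\log K\sim0.98\log3\cdot\log m .
\]
Then $\log K\sim\log\log m$, $L\leq m^{0.98+o(1)}$, and both $Z$ and $D$ are $m^{o(1)}$. Put $X=\lceil Zm/L\rceil$. Then $N=m^{1+o(1)}$ and $X\geq m^{0.02+o(1)}$, which gives the first, second and fourth assertions. Since $q\geq a_m$, we have
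\[
K\log q\geq(4\kappa+o(1))K\log K=(3.92\log3+o(1))\,\kappa\log N,
\]
and $3.92\log3>4.3$.

Otherwise there is some $\delta\in(0,1)$ such that $a_m\geq m^\delta$ for infinitely many $m$. Fix a large prime $K\geq\max(K_0,5\kappa/\delta)$; for the rest of this proof implied constants may depend on $K$. Given such an $m$, let $X$ be the least integer with
\[
X\geq Zm\qquad\text{and}\qquad a_{2LX}\leq\frac{X}{4ZD^2}.
\]
It exists because $\liminf a_n/n=0$ and $(a_n)$ is monotone. Put $X'=[X/(2Z)]$. If $X'\geq Zm$, then the minimality of $X$ gives $q\geq a_{2LX'}>X'/(4ZD^2)\gg N$. If $X'<Zm$, then $N\ll m$ and $q\geq a_m\gg N^\delta$. In both cases $q^K\gg N^{5\kappa}$, and \eqref{eq:scale} holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Suppose that there is a linear relation. A subsystem of an admissible system is admissible. So, after discarding some of the functions and clearing denominators, we may assume that $S(f)\in\Z$, where
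\[
f=\beta_1f_1+\dots+\beta_rf_r,\qquad\beta_i\in\Z\setminus\{0\}.
\]
Then all the tails \eqref{eq:tail} are integers. Take $(K,X)$ from Lemma~\ref{lem:scale}, with $K_0\geq k$ so large that Lemma~\ref{lem:indep} applies, $|\cN|\leq3.05|\cB|$, and $\psi_j(K)\geq1/2$ for all $j$. Below, $o(1)$ refers to $N\to\infty$. By \eqref{eq:scale} both $Z$ and $D$ are $N^{o(1)}$, and $q\to\infty$. By \eqref{eq:g},
\begin{equation}
\label{eq:Ubound}
|U(m)|\leq N^{\kappa+o(1)}/a_{m+1}\qquad(m\leq2N).
\end{equation}

We begin by choosing a range for $t$. Cut $[X,2X)$ into $[X/D^2]$ blocks $[x,x+D^2)$, ignoring what is left over. Call a block good if $a_{Lx/b}=a_{L(x+D^2)/b}$ for all $b\in\cB$. Since $(a_n)$ is a non-decreasing sequence of positive integers, at most $|\cB|a_{2N}\leq X/(4D^2)$ blocks are not good. So at least $X/(2D^2)$ blocks are good.

If $d\leq X$, then $d\mid u_n(t)$ for at most $2X/d$ integers $t\in[X,2X)$. For such $t$, the divisors $d>X$ of $u_n(t)$ contribute at most $X^{-1/2}N^{o(1)}$ to $\sum_d|g_j(d)|$, by \eqref{eq:g} and the divisor bound. Hence
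\[
\sum_{X\leq t<2X}\eta(t)\ll ZX\big(D^{-1/2}+X^{-1/2}N^{o(1)}\big)\ll ZXD^{-1/2},
\]
with implied constants independent of $K$. If $K_0$ is large, it follows that the set $I$ of integers in some good block satisfies \eqref{eq:eta}. As $L/b\geq2K$, there are integers $q_b\geq q$ such that
\begin{equation}
\label{eq:const}
a_{Lt/b+h}=q_b\qquad(b\in\cB,\ t\in I,\ 1\leq h\leq2K).
\end{equation}

The case $s=0$ is now easy. Here $f$ is a polynomial of degree $k$, with leading coefficient $\beta$, say. Take $b=1$ and $m=Lt$ with $t\in I$. By \eqref{eq:scale}, \eqref{eq:Ubound} and \eqref{eq:const},
\[
U(m+j)=\sum_{h=1}^K\frac{f(m+j+h)}{q_1^h}+O\Big(\frac{1}{N^3q_1}\Big)\qquad(0\leq j\leq k).
\]
The $k$-th difference with respect to $j$ is an integer, and it equals $(k!\,\beta+o(1))/q_1$. This is impossible, since $q_1\to\infty$. So we may assume that $s\geq1$.

Put $\epsilon=1/(200r)$. For an integral vector $(c_b)_{b\in\cB}$ consider the $r|\cN|$ linear forms
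\[
\Theta_{i,n}=\beta_i\sum_{\substack{b\in\cB,\ h<K\\ bh=n}}c_b\,\frac{f_i(h)}{q_b^h}\qquad(1\leq i\leq r,\ n\in\cN).
\]
For the form $\Theta_{i,n}$ divide $\R/\Z$ into $\lceil N^{k_i+\epsilon}\rceil\leq N^{k_i+2\epsilon}$ equal arcs. The number of boxes obtained in this way is at most
\[
N^{(\kappa+2r\epsilon)|\cN|}\leq N^{1.01\cdot3.05\,\kappa|\cB|}<N^{3.1\kappa|\cB|}.
\]
There are more vectors than this with $0\leq c_b\leq N^{3.1\kappa}$. By the box principle there are integers $c_b$, not all $0$, and real numbers $\theta_{i,n}$ such that
\begin{equation}
\label{eq:box}
|c_b|\leq N^{3.1\kappa},\qquad\Theta_{i,n}-\theta_{i,n}\in\Z,\qquad|\theta_{i,n}|\leq N^{-k_i-\epsilon}.
\end{equation}
None of these numbers depends on $t$. Put
\[
\mu=\max_{b\in\cB}|c_b|\,q_b^{-K},
\]
and let $b_0$ attain the maximum. Then $0<\mu\leq N^{-1.1\kappa}$ by \eqref{eq:scale}.

For $t\in I$ consider the integer $\sum_bc_bU(Lt/b)$. We split each tail into the ranges $h<K$, $K\leq h<2K$ and $h\geq2K$. By \eqref{eq:factor} and \eqref{eq:const}, the first range contributes $\sum_{i,n}\Theta_{i,n}f_i(u_n(t))$. Since the $f_i$ take integral values, we may replace $\Theta_{i,n}$ by $\theta_{i,n}$ modulo $1$. Hence $E(t)+V(t)$ is an integer, where
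\begin{align*}
E(t)&=\sum_{i=1}^r\sum_{n\in\cN}\theta_{i,n}f_i\big(u_n(t)\big)+\sum_{b\in\cB}\ \sum_{K\leq h<2K}\frac{c_b}{q_b^h}\,f\Big(\frac{Lt}{b}+h\Big),\\
V(t)&=\sum_{b\in\cB}\frac{c_b}{q_b^{2K-1}}\,U\Big(\frac{Lt}{b}+2K-1\Big).
\end{align*}
From \eqref{eq:g} and \eqref{eq:box} we get
\[
|E(t)|\leq N^{-\epsilon+o(1)}+\mu N^{\kappa+o(1)}=o(1),
\]
and from \eqref{eq:scale} and \eqref{eq:Ubound} we get
\[
|V(t)|\leq\mu\,q^{-K}N^{\kappa+o(1)}\leq\mu N^{-3}.
\]
So the integer $E(t)+V(t)$ is $0$, and
\begin{equation}
\label{eq:upper}
|E(t)|\leq\mu N^{-3}\qquad(t\in I).
\end{equation}

To bound $E$ from below, apply \eqref{eq:factor} once more and write
\[
E(t)=\sum_{i=1}^r\sum_{n\in\cM}\xi_{i,n}f_i\big(u_n(t)\big),\qquad
\xi_{i,n}=\theta_{i,n}+\beta_i\sum_{\substack{b\in\cB,\ K\leq h<2K\\ bh=n}}c_b\,\frac{f_i(h)}{q_b^h},
\]
where $\theta_{i,n}=0$ for $n\notin\cN$. This has the form required in Lemma~\ref{lem:indep}, with
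\[
W_{j,n}(t)=\sum_{i:\ \rho_i=\psi_j}\xi_{i,n}\,u_n(t)^{k_i},
\]
and with $W_0$ collecting the terms for which $\rho_i=1$.

The prime $K$ divides no element of $\cB$, and it is the only multiple of $K$ in $[1,2K)$. So $b_0K\notin\cN$, and the only way of writing $b_0K$ as $bh$ with $b\in\cB$ and $h<2K$ is $b=b_0$, $h=K$. Therefore
\[
W_{1,b_0K}(t)=\frac{c_{b_0}}{q_{b_0}^K}\,\psi_1(K)\sum_{i:\ \rho_i=\psi_1}\beta_i\Big(\frac{Lt}{b_0}+K\Big)^{k_i}.
\]
The exponents $k_i$ in this sum are distinct, because the $f_i$ are distinct. The sum is thus the value of a fixed non-zero integral polynomial at a large integer, and has absolute value at least $1$. Hence $|W_{1,b_0K}(t)|\geq\mu/2$ for $t\in I$, and Lemma~\ref{lem:indep} gives
\[
\max_{t\in I}|E(t)|\geq\frac{\mu}{2D}=\mu N^{-o(1)}.
\]
As $\mu>0$, this is incompatible with \eqref{eq:upper} for large $N$.
\end{proof}

\end{document}
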